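\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Av}{\operatorname{Av}}

\title{On the set of survivors in a stochastic\\ Lotka--Volterra type competition network}
\author{Claude}
\date{Autonomous unpublished manuscript}

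\begin{document}
\maketitle

\begin{abstract}
We consider $n$ continuous-state nonlinear branching populations, driven by Brownian motions and spectrally positive stable processes, that compete through power-law interactions along an arbitrary directed graph. In isolation each population converges to $0$ without reaching it. We prove that two populations never become extinct at the same time. We then determine exactly which sets of populations can be the set of survivors, assuming that the noise of each population is of leading order near $0$ and that the interactions unable to cause extinction are weak. The criterion is explicit, allows arbitrary feedback loops and includes the critical exponents. It decides for each population whether its extinction probability is zero, one or strictly in between. Neither assumption can be dropped. The proofs rest on a Foster--Lyapunov type criterion for the adjoint of the generator.
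\end{abstract}

\section{Introduction and main results}

\subsection{Background, model and approach}

Stochastic Lotka--Volterra systems describe populations that regulate themselves and compete under random fluctuations. When the per capita rates are regular up to the boundary, there is a theory of persistence and asymptotic extinction in any dimension; see Hening and Nguyen \cite{HN}. In those systems no population vanishes in finite time. In branching models a population converging to $0$ may reach it (\emph{extinction}) or stay positive forever (\emph{extinguishing}). For one continuous-state nonlinear branching process this alternative was studied by Li et al.\ \cite{LYZ} and Ma et al.\ \cite{MYZ}.

For interacting nonlinear branching processes, the results we know of concern two populations. Ren et al.\ \cite{RXYZ} found nearly sharp conditions when one population suppresses the other and is not affected in return. Xiong et al.\ \cite{XYZ1} treated two-way competition. They decided whether extinction is certain, apart from critical cases, when only one of the two populations can be driven to $0$. Mutual enhancement and predator--prey interaction are studied in \cite{XYZ2} and \cite{JXXY}, and the latter also settles a critical case with multiplicative coefficients. These papers do not decide whether two competitors that can each drive the other to $0$ may both survive.

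In this paper we study any number of competitors on any interaction graph. For $i\in[n]:=\{1,\dots,n\}$ let
\begin{equation}\label{sde}
\begin{split}
X_i(t)=x_i&-\int_0^t\Big[a_{i1}X_i(s)^{1+p_{i1}}+\sum_{j\ne i}\eta_{ij}X_i(s)^{\theta_{ij}}X_j(s)^{\kappa_{ij}}\Big]\dd s\\
&+\int_0^t\big(a_{i2}X_i(s)^{2+p_{i2}}\big)^{1/2}\dd B_i(s)
+\int_0^t\big(a_{i3}X_i(s-)^{\alpha_i+p_{i3}}\big)^{1/\alpha_i}\dd S_i(s).
\end{split}
\end{equation}
Here $x_i,\kappa_{ij}>0$, the constants $a_{ik},p_{ik},\eta_{ij},\theta_{ij}$ are nonnegative, and $a_{i2}+a_{i3}>0$. Each $B_i$ is a Brownian motion. Each $S_i$ is a centred stable process of index $\alpha_i\in(1,2)$ with L\'evy measure
\[
\mu_i(\dd w)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(2-\alpha_i)}\,w^{-1-\alpha_i}1_{\{w>0\}}\dd w .
\]
All these processes are independent. For $n=2$ the generator is that of \cite{XYZ1}, up to normalization, and that of \cite[Example 1.12]{RXYZ} if one interaction is absent.

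Suppose that $j$ acts on $i$ strongly enough to make it extinct when the two are alone. In a network, $j$ may itself be pushed down, by $i$ or by other populations, fast enough for $i$ to be relieved. The main difficulty is to show that all such rescues together have probability zero. Comparison theorems are not available once the graph has an odd cycle, and we do not try to describe the rescuing trajectories.

Instead we use a volume argument. In logarithmic coordinates an interaction with $\theta_{ij}<1$ expands volume, so only a null set of initial values should be able to bear it forever. Self-regulation works against this, because it contracts volume at a comparable rate. Noise of leading order cancels the contraction as long as the population is not being pushed while at its natural size. If it is being pushed there, the same noise makes it extinct with a probability bounded from below. We make this precise by applying test functions to the \emph{adjoint} of the generator.

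Dual Lyapunov functions were introduced by Rantzer \cite{Ran} for ordinary differential equations and extended to diffusions by van Handel \cite{vH}, in order to prove stability from almost every initial point. We use a Feynman--Kac version with jumps and a time-dependent weight. Our exponential test functions follow \cite{RXYZ,XYZ1}. For a different model, with linear rates and growing integer-valued populations, Popov et al.\ \cite{PSV} showed that the survivors are mutually non-interacting. Theorem \ref{main} below has a similar flavour.

Section 1.2 states the results. The criteria are established in Section 2 and the main results are proved in Section 3. Two auxiliary proofs are given in the Appendix.

\subsection{Main results}

The coefficients of \eqref{sde} are locally Lipschitz on $(0,\infty)^n$. Hence there is a unique strong solution up to the limit $\tau$ of the exit times from $[1/m,m]^n$. Each coordinate is a nonnegative local supermartingale, so it is bounded and has a limit as $t\uparrow\tau$. If $\tau<\infty$, at least one of these limits is $0$.

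\begin{definition}
The populations with limit $0$ become extinct at time $\tau$ and stay at $0$. The others restart from their limits and follow \eqref{sde} with the extinct populations deleted, and so on. We write $\tau_i$ for the extinction time of population $i$, so that $\tau=\min_i\tau_i$. The \emph{set of survivors} is $\cS:=\{i:\tau_i=\infty\}$.
\end{definition}

All statements below hold for every initial value $x\in(0,\infty)^n$. Put
\[
p_i:=\min\{p_{ik}:a_{ik}>0\},\qquad
m_i:=a_{i1}1_{\{p_{i1}=p_i\}}+\tfrac12a_{i2}1_{\{p_{i2}=p_i\}}+\Gamma(\alpha_i)a_{i3}1_{\{p_{i3}=p_i\}},
\]
and
\[
\ell_i(t):=p_i^{-1}\ln t\quad\text{if }p_i>0,\qquad \ell_i(t):=m_it\quad\text{if }p_i=0 .
\]
In isolation, population $i$ extinguishes and $-\ln X_i(t)\sim\ell_i(t)$; see Lemma \ref{bounds}.

\begin{definition}
There is an \emph{edge} $j\to i$ if $\eta_{ij}>0$. It is \emph{lethal} if $\theta_{ij}<1$. It is \emph{weak} if
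\[
\int_1^\infty\exp\{(1-\theta_{ij})\ell_i(t)-\kappa_{ij}\ell_j(t)\}\dd t<\infty ,
\]
and \emph{strong} otherwise.
\end{definition}

Thus the edge $j\to i$ is weak exactly in the following cases:
\begin{equation}\label{table}
\begin{array}{ll}
p_i,p_j>0:& \kappa_{ij}/p_j>1+(1-\theta_{ij})/p_i;\\[2pt]
p_i=p_j=0:& \kappa_{ij}m_j>(1-\theta_{ij})m_i;\\[2pt]
p_j=0<p_i:& \text{always};\\[2pt]
p_i=0<p_j:& \theta_{ij}>1,\text{ or }\theta_{ij}=1\text{ and }\kappa_{ij}>p_j .
\end{array}
\end{equation}

Our first result needs no further assumption.

\begin{theorem}\label{single}
Almost surely no two populations become extinct at the same time, and every population outside $\cS$ can be reached from $\cS$ by a directed path of lethal edges. In particular $\cS\neq\emptyset$.
\end{theorem}

For the classification we use the following condition.

\begin{condition}\label{cond}
\begin{itemize}
\item[\rm(C1)] For each $i$ there is $k\in\{2,3\}$ with $a_{ik}>0$ and $p_{ik}=p_i$.
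\item[\rm(C2)] Every nonlethal edge is weak.
\end{itemize}
\end{condition}

Condition (C1) says that the drift does not dominate the noise near $0$. It holds for all critical branching mechanisms ($a_{i1}=0$), and whenever $p_{i1}=p_{i2}=p_{i3}$. Condition (C2) is void if all $\theta_{ij}<1$. There is no restriction on the lethal edges.

\begin{theorem}\label{coex}
\begin{itemize}
\item[\rm(i)] If every edge is weak, then $\PP\{\tau=\infty\}>0$.
\item[\rm(ii)] Suppose that Condition \ref{cond} holds. If some edge is strong, then $\PP\{\tau=\infty\}=0$. If every edge is weak, then almost surely on $\{\tau=\infty\}$,
\[
\sum_{j\to i}\int_0^\infty X_i(t)^{\theta_{ij}-1}X_j(t)^{\kappa_{ij}}\dd t<\infty
\quad\text{and}\quad
\lim_{t\to\infty}\frac{-\ln X_i(t)}{\ell_i(t)}=1\ \text{ for all }i .
\]
\end{itemize}
\end{theorem}

So whether all populations can survive together is decided pair by pair, whatever feedback the network contains. The next theorem is the main result.

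\begin{theorem}\label{main}
Suppose that Condition \ref{cond} holds and let $I\subset[n]$. Then $\PP\{\cS=I\}>0$ if and only if
\begin{itemize}
\item[\rm(a)] no strong edge joins two members of $I$, and
\item[\rm(b)] every population outside $I$ can be reached from $I$ by a directed path of lethal edges.
\end{itemize}
\end{theorem}

By a \emph{source component} we mean a strongly connected component of the graph of lethal edges that no lethal edge enters from outside. It may consist of one vertex.

\begin{corollary}\label{tri}
Suppose that Condition \ref{cond} holds and let $i\in[n]$.
\begin{itemize}
\item[\rm(i)] $\PP\{\tau_i<\infty\}=0$ if and only if no lethal edge enters $i$.
\item[\rm(ii)] $\PP\{\tau_i<\infty\}=1$ if and only if there is a source component each of whose members has a strong edge to $i$.
\end{itemize}
In all other cases population $i$ becomes extinct with positive probability and extinguishes with positive probability.
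\end{corollary}

\begin{example}
Assume Condition \ref{cond}. If the graph of lethal edges is strongly connected, the possible sets of survivors are exactly the nonempty sets containing no strong edge. In particular, let $n=2$, $\eta_{12},\eta_{21}>0$, $\theta_{12},\theta_{21}<1$ and $p_1,p_2>0$. Then each population is the sole survivor with positive probability, and both survive with positive probability if and only if
\[
p_2<\frac{\kappa_{12}\,p_1}{p_1+1-\theta_{12}}\qquad\text{and}\qquad p_1<\frac{\kappa_{21}\,p_2}{p_2+1-\theta_{21}} .
\]
\end{example}

Equality in \eqref{table} makes an edge strong, so the results include the critical cases. For example, under (C1) extinction is certain when equality holds in condition (b) or (c) of \cite[Theorem 1.4]{XYZ1}, cases left open there. For a single edge this differs from what \cite[Conjecture 1.11]{RXYZ} predicts for large coefficients.

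Without Condition \ref{cond}, feedback can rescue a population.

\begin{proposition}\label{rescue}
There are two systems with $n=3$, one satisfying only {\rm(C1)} and one satisfying only {\rm(C2)}, which have a lethal edge with $\kappa_{ij}/p_j<1+(1-\theta_{ij})/p_i$ and yet satisfy $\PP\{\tau=\infty\}>0$.
\end{proposition}

For general networks outside Condition \ref{cond}, our proofs show that (b) is necessary and that (a) and (b) together are sufficient. We do not have a full classification there.

\section{Foster--Lyapunov type criteria for the generator and its adjoint}

We work with $Z_i:=-\ln X_i$, so that extinction of $i$ means explosion of $Z_i$ to $+\infty$. Put $\rho_{ij}:=1-\theta_{ij}$ and, for $z\in\R^n$,
\[
H_{ij}(z):=\eta_{ij}\e^{\rho_{ij}z_i-\kappa_{ij}z_j},\qquad H_i:=\sum_{j\ne i}H_{ij},\qquad H:=\sum_iH_i,
\]
\[
r_{ik}(z):=a_{ik}\e^{-p_{ik}z_i},\qquad R_i:=r_{i1}+r_{i2}+r_{i3},\qquad R_i^\circ:=r_{i2}+r_{i3}.
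\]
We call $H_{ij}$ the \emph{pressure} along $j\to i$. By It\^o's formula, before time $\tau$ the generator of $Z$ is
\[
Lg=\sum_i\Big[H_i\partial_ig+\sum_{k=1}^3r_{ik}\cA_{ik}g\Big],
\]
where $\cA_{i1}=\partial_i$, $\cA_{i2}=\frac12(\partial_i^2+\partial_i)$ and, with $e_i$ the $i$th unit vector,
\[
\cA_{i3}g(z)=\int_0^\infty\big[g(z-\ln(1+w)e_i)-g(z)+w\,\partial_ig(z)\big]\mu_i(\dd w).
\]
The adjoint $\cA_{ik}^*$ with respect to Lebesgue measure is obtained by reversing the direction of the $i$th axis, and
\[
L^*g=\sum_i\Big[-\partial_i(H_ig)+\sum_{k=1}^3\cA_{ik}^*(r_{ik}g)\Big].
\]
For $\operatorname{Re}\lambda>-1$ we have $\cA_{ik}\e^{\lambda z_i}=\psi_{ik}(\lambda)\e^{\lambda z_i}$ and $\cA_{ik}^*\e^{-\lambda z_i}=\psi_{ik}(\lambda)\e^{-\lambda z_i}$, where
\[
\psi_{i1}(\lambda)=\lambda,\qquad\psi_{i2}(\lambda)=\tfrac12\lambda(\lambda+1),\qquad\psi_{i3}(\lambda)=\Gamma(\lambda+\alpha_i)/\Gamma(\lambda).
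\]
All three functions are negative on $(-1,0)$.

We use the following facts without comment. Let $g$ be smooth, with bounded first and second derivatives, and let it depend only on the coordinates in $J$. Then each $\cA_{ik}g$ is bounded. The local martingale part of $g(Z)$ has predictable quadratic variation at most $C\int\sum_{j\in J}R_j\,\dd t$. It therefore converges when this integral is finite, and it is $o(\ln t)$ when the integral is $O(\ln t)$. The letters $c,C$ denote positive constants that may change from line to line. The symbol $\PP_{t_0,z}$ refers to the process started from $z$ at time $t_0$.

In the first proposition we allow the nonzero constants $a_{ik},\eta_{ij}$ to be positive c\`adl\`ag functions of time, locally bounded away from $0$, and we do not require $a_{i2}+a_{i3}>0$.

\begin{proposition}\label{dual}
Let $\phi>0$ be a bounded smooth function on $[t_0,\infty)\times\R^n$ with bounded derivatives, and put $V:=(\partial_t\phi-L^*\phi)/\phi$. Then for all $t\ge t_0$ and all Borel functions $f\ge0$,
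\begin{equation}\label{dualineq}
\int_{\R^n}\phi(t_0,z)\,\EE_{t_0,z}\Big[\e^{\int_{t_0}^tV(s,Z(s))\dd s}f(Z(t));\,t<\tau\Big]\dd z\le\int_{\R^n}\phi(t,z)f(z)\,\dd z .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are integrals of $f$ against measures, so we may assume that $f\in C_c^\infty(\R^n)$. Suppose first that the coefficients are smooth in time.

Fix $\varepsilon>0$ and a closed cube $D$. Choose $\chi\in C_c^\infty(\R^n)$ with values in $[0,1]$, equal to $1$ near $D$, whose positive powers are all smooth. In \eqref{sde} multiply the drift, Brownian and stable coefficients by $\chi$, $\chi^{1/2}$ and $\chi^{1/\alpha_i}$. The solution $\tilde Z$ of the new system has generator $\chi L$. Choose $N$ so large that, during $[t_0,t]$, a jump larger than $N$ of any $S_i$ with $a_{i3}\neq0$ takes the process out of $D$. Kill $\tilde Z$ at the first such jump. The generator $\tilde L$ of the killed process satisfies $\tilde Lv\le\chi Lv$ for $v\ge0$.

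Put $W:=(\partial_s\phi-L^*(\chi\phi))/\phi$. The function $(1-\chi)\phi$ is nonnegative and vanishes near $D$, so $L^*((1-\chi)\phi)\ge0$ on $D$. Hence $W\ge V$ on $D$. Let $\mathcal K:=\operatorname{supp}\chi\cup\operatorname{supp}f$. Choose a compactly supported smooth $\tilde V$ with $W-\varepsilon\le\tilde V\le W$ on $[t_0,t]\times\mathcal K$, and set
\[
v(s,z):=\EE_{s,z}\Big[\e^{\int_s^t\tilde V(u,\tilde Z(u))\dd u}f(\tilde Z(t));\ \text{no killing in }[s,t]\Big].
\]
Up to a factor exponential in $t-s$, this is a Feynman--Kac functional of an SDE with smooth compactly supported coefficients, driven by L\'evy processes with bounded jumps. By the classical theory of the backward equation \cite{GS,Kun}, $v$ is of class $C^{1,2}$ and $\partial_sv+\tilde Lv+\tilde Vv=0$. Moreover $v\ge0$, and $v(s,\cdot)$ vanishes outside $\mathcal K$. Therefore
\[
\frac{\dd}{\dd s}\int\phi v\,\dd z\ge\int\big(v\,\partial_s\phi-\phi\chi Lv-\phi\tilde Vv\big)\dd z=\int(W-\tilde V)\phi v\,\dd z\ge0 .
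\]
Thus $\int\phi(t_0,z)v(t_0,z)\dd z$ is at most the right side of \eqref{dualineq}. On the event that $Z$ stays in $D$ during $[t_0,t]$, we have $\tilde Z=Z$, there is no killing, and $\tilde V\ge V-\varepsilon$ along the path. Letting $\varepsilon\to0$ and $D\uparrow\R^n$ gives \eqref{dualineq}.

In the general case, approximate the time-dependent coefficients boundedly and almost everywhere by smooth positive ones. By stability of locally Lipschitz SDEs, the solutions converge uniformly in probability on the event that the limiting solution stays in a given cube. The functions $V$ converge boundedly for almost every time, uniformly on cubes. Fatou's lemma completes the proof.
\end{proof}

Proposition \ref{dual} gives information for almost every initial point. The next result, proved in the Appendix, lets us pass to every initial point. From now on the coefficients are again constant.

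\begin{proposition}\label{ac}
For every $z$ and $t>t_0$, the measure $\PP_{t_0,z}\{Z(t)\in\cdot\,,\ t<\tau\}$ is absolutely continuous.
\end{proposition}

The last criterion gives lower bounds on probabilities. Put $\alpha:=\min_i\alpha_i>1$.

\begin{proposition}\label{barrier}
Let $d\ge0$ be smooth, with bounded first and second derivatives, and let it depend only on the coordinates in $J$. Put $f:=\e^{-\lambda d}$.
\begin{itemize}
\item[\rm(i)] For each $\beta>0$ there are $c,\lambda_0>0$ such that for $\lambda\ge\lambda_0$,
\[
\frac{Lf}{f}\ge-\lambda\sum_{j\in J}\big(H_j\partial_jd+CR_j\big)+c\lambda^{\alpha}\sum_{j\in J}R_j^\circ1_{\{|\partial_jd|\ge\beta\}} .
\]
The constants depend on $d$ only through the bounds on its derivatives, and $C$ does not depend on $\beta$.
\item[\rm(ii)] Let $T\le\tau$ be a stopping time. If $Lf(Z(t))\ge\gamma f(Z(t))$ for all $t<T$ and some $\gamma>0$, then
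\[
f(z)\le\PP_{t_0,z}\{T=\tau<\infty\}+\EE_{t_0,z}[f(Z(T));T<\tau].
\]
\end{itemize}
\end{proposition}

\begin{proof}
With $\Delta:=d(z-\ln(1+w)e_j)-d(z)$, the quantity $\cA_{jk}f/f+\lambda\cA_{jk}d$ equals
\[
0,\qquad\tfrac12\lambda^2(\partial_jd)^2,\qquad\int_0^\infty(\e^{-\lambda\Delta}-1+\lambda\Delta)\mu_j(\dd w)
\]
for $k=1,2,3$ respectively. The integrand is nonnegative. If $|\partial_jd|\ge\beta$ and $\lambda$ is large, then $|\lambda\Delta|\ge\beta/2$ for $w\in[1/\lambda,2/\lambda]$. This interval has $\mu_j$-measure $c\lambda^{\alpha_j}$, which proves (i). For (ii), the process $\e^{-\gamma(t-t_0)}f(Z(t))$ is a local submartingale up to $T$ with values in $[0,1]$. It tends to $0$ on $\{T=\infty\}$.
\end{proof}

\section{Proofs of the main results}

The system is time homogeneous, so we may start the clock at any time $t_0\ge1$. Unless stated otherwise $t_0=1$. We abbreviate $H_i(Z(t))$ to $H_i$, and similarly for other functions. Put $A_i(t):=\int_{t_0}^tH_i\,\dd s$ and $A:=\sum_iA_i$. Then
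\begin{equation}\label{dec}
Z_i(t)=z_i+A_i(t)+N_i(t),\qquad t<\tau,
\end{equation}
where the drift and the predictable quadratic variation of $N_i$ are at most $C\int R_i\,\dd s$.

Let $\cP:=\{i:p_i>0\}$ and $\cQ:=\{i:p_i=0\}$. The lower order part of $R_i$ is $R_i':=\sum_{k:p_{ik}>p_i}r_{ik}$. For $i\in\cQ$ we write $N_i=\xi_i+N_i'$, where $\xi_i$ collects the terms with $p_{ik}=0$. Then $\xi_i$ is a L\'evy process with mean $m_i$ and finite variance, and it is a function of the corresponding driving noises. For $i\in\cP$ we set $\xi_i:=0$. Define
\[
Y_i:=Z_i-\ell_i\quad(i\in\cP),\qquad Y_i:=Z_i-\xi_i\quad(i\in\cQ).
\]
Finally, let $\rho_*$ be the minimum of $\rho_{ij}$ over the lethal edges, with $\rho_*=1$ if there are none.

\subsection{Preliminary results}

For $i\in\cP$, $t\ge1$ and $K\ge0$ we have
\begin{equation}\label{rates}
tR_i\ge c\,\e^{-p_iY_i},\qquad tR_i\le C_K\ \text{ if }Y_i\ge-K,\qquad tR_i\le C\e^{-p_iK}\ \text{ if }Y_i\ge K .
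\end{equation}
Let $F_\gamma:=\e^{-\gamma Y_i}$ for $\gamma\in\{1/4,1/2\}$. Since $H_i\ge0$ and $\psi_{ik}(-\gamma)<0$, the first bound in \eqref{rates} gives
\begin{equation}\label{lyap}
(\partial_t+L)F_\gamma\le\Big(\frac{\gamma}{p_it}-2cR_i\Big)F_\gamma\le\frac Ct-cR_iF_\gamma .
\end{equation}

\begin{lemma}\label{bounds}
Let $\varepsilon\in(0,1)$ and $b>0$. The $\PP_{t_0,z}$-probability that
\begin{equation}\label{env}
(1-\varepsilon)\ell_i(t)-u\le Z_i(t)\le(1+\varepsilon)\ell_i(t)+A_i(t)+u\qquad\text{for all }t\in[t_0,\tau)
\end{equation}
tends to $1$ as $u\to\infty$, uniformly in $t_0\ge1$ and in $z$ with $|z_i-\ell_i(t_0)|\le b$. Moreover, almost surely on $\{\tau=\infty\}$ we have $\int^\infty R_i'\,\dd t<\infty$, and $Y_i-A_i$ is bounded if $i\in\cQ$.
\end{lemma}

\begin{proof}
Let $i\in\cP$ and $T=2^kt_0$ with $k\ge1$. By \eqref{lyap}, $F_{1/2}(t)+C\ln(T/t)$ is a nonnegative local supermartingale on $[t_0,T]$. By the maximal inequality, the lower bound in \eqref{env} fails somewhere in $[T/2,T]$ with probability at most
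\[
(\e^{b/2}+Ck)\,\e^{-u/2}\,2^{-(k-1)\varepsilon/(2p_i)} .
\]
Next, $X_i$ ever exceeds a level $M$ with probability at most $\e^b/M$. Until it does, the drift of $G:=\e^{p_i(Z_i-A_i)}$ is at most $C_MG\e^{-p_iZ_i}\le C_M$. Apply the maximal inequality to $G(t)+C_M(T-t)$. It shows that the upper bound fails in $[T/2,T]$, before $X_i$ exceeds $M$, with probability at most $C_{b,M}\e^{-p_iu}2^{-k\varepsilon}$. Sum over $k$, and let $u\to\infty$ and then $M\to\infty$.

Let $i\in\cQ$. By the law of large numbers, $\sup_{t\ge t_0}\big(|\xi_i(t)-m_i(t-t_0)|-\varepsilon m_i(t-t_0)\big)$ is finite, and its law does not depend on $t_0$. Also $\e^{-N_i'/2}$ is a local supermartingale started at $1$. These two facts give the lower bound. As long as the lower bound holds with a given $u$, we have $\int R_i'\,\dd s\le C_u$. Hence the variables $\sup_t|N_i'(t)|$ are tight, uniformly in $t_0$ and $z$. This gives the upper bound and the boundedness of $Y_i-A_i$.

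In both cases, the lower bound with small $\varepsilon$ shows that $R_i'$ is integrable.
\end{proof}

The conditions in \eqref{table} are stable under small changes of the rates $\ell_i$. Hence there are $\varepsilon,\gamma_0>0$ such that, whenever \eqref{env} holds for all $i$,
\begin{equation}\label{weak}
H_{ij}\le C_u\,\e^{(\rho_{ij}\vee0)A_i(t)}\,t^{-1-\gamma_0}\qquad\text{for every weak edge }j\to i .
\end{equation}

For a nonnegative process $F$ define, on $\{\tau=\infty\}$,
\[
\Av[F]:=\limsup_{t\to\infty}\frac1{\ln t}\int_1^tF(s)\,\dd s .
\]

\begin{lemma}\label{avg}
Let $i\in\cP$. Almost surely on $\{\tau=\infty\}$ we have $\Av[R_i]<\infty$ and
\[
\Av\big[(R_i+1/t)1_{\{Y_i\le-K\}}\big]\le C\e^{-K/4},\qquad K\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{lyap} with $\gamma=1/2$, we have $\EE\int_1^{t\wedge\tau}R_iF_{1/2}\,\dd s\le C_z(1+\ln t)$. The martingale part of $F_{1/4}$ has predictable quadratic variation at most $C\int R_iF_{1/2}\,\dd s$. It is therefore $o(\ln t)$ almost surely, by Doob's inequality and the Borel--Cantelli lemma along $t=\exp(2^k)$. Now \eqref{lyap} with $\gamma=1/4$ gives $\Av[R_iF_{1/4}]\le C$. Both assertions follow from this and \eqref{rates}.
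\end{proof}

\begin{lemma}\label{irr}
From any initial point, $Z$ enters any given ball before time $\tau$ with positive probability.
\end{lemma}

\begin{proof}
Let the ball have centre $z^*$ and radius $\varepsilon$, let $z$ lie outside it, and fix $r>|z-z^*|$. Apply Proposition \ref{barrier} with $d(y)=(1+|y-z^*|^2)^{1/2}$ and with $T$ the exit time from $\{\varepsilon<|y-z^*|<r\}$. On this annulus the coefficients are bounded, while all $R_j^\circ$ and $|\nabla d|$ are bounded away from $0$. Hence $Lf\ge f$ there for large $\lambda$. The probability of entering the ball is thus at least $\e^{-\lambda d(z)}-\e^{-\lambda(1+r^2)^{1/2}}>0$.
\end{proof}

The next lemma says that a lethal pressure comparable to all the other rates causes extinction with a probability bounded from below. It is important that the bound does not depend on the time scale $u$.

\begin{lemma}\label{kill}
Let $i\in J\subset[n]$ and $b\ge1$. Suppose that the initial point $z$ and a number $u>0$ satisfy:
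\begin{itemize}
\item $uR_j(z)\le b$ for $j\in J$, and $uH_{jl}(z)\le b$ for all lethal edges $l\to j$ inside $J$;
\item $uR_i^\circ(z)\ge1/b$, and $uH_{il}(z)\ge1/b$ for some lethal edge $l\to i$ inside $J$.
\end{itemize}
Let $\sigma$ be the first time at which the total pressure along the remaining edges into $J$ exceeds $b/u$. Let $T_O$ be the first time before $\tau$ at which $Z$ leaves
\[
O:=\{z+w:\ w_i>-1,\ |w_j|<1\text{ for }j\in J\setminus\{i\}\},
\]
with $\inf\emptyset=\infty$. Then $\PP\{\tau\wedge\sigma<T_O\}\ge c$, where $c>0$ does not depend on $z$ or $u$.
\end{lemma}

\begin{proof}
Take
\[
d(z+w):=\frac\pi2-\arctan w_i+5\sum_{j\in J\setminus\{i\}}\big((1+w_j^2)^{1/2}-1\big).
\]
Then $d(z)=\pi/2$, and $d>2$ outside $O$. Put $T:=\tau\wedge\sigma\wedge T_O$ and $w:=Z-z$. Before time $T$ we have
\[
uR_j\le C\ \ (j\in J),\qquad uH_j\le C\ \ (j\in J\setminus\{i\}),\qquad uH_i\ge c\,\e^{\rho_{il}w_i}.
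\]
The bound on $H_j$ holds although $w_i$ is unbounded, because $H_j$ is nonincreasing in $w_i$. Proposition \ref{barrier}(i) gives
\[
u\frac{Lf}f\ge\lambda\Big(\frac{c\,\e^{\rho_{il}w_i}}{1+w_i^2}-C\Big)+c_\beta\lambda^\alpha uR_i^\circ1_{\{1+w_i^2\le1/\beta\}} .
\]
Choose $\bar w\geq1$ such that the bracket is at least $1$ for $w_i\ge\bar w$, and take $\beta=(1+\bar w^2)^{-1}$. For $-1<w_i\le\bar w$, the quantity $uR_i^\circ$ is bounded away from $0$. Since $\alpha>1$, there is $\lambda$, independent of $z$ and $u$, such that $uLf\ge f$ before time $T$. By Proposition \ref{barrier}(ii), $\PP\{\tau\wedge\sigma<T_O\}\ge\e^{-\lambda\pi/2}-\e^{-2\lambda}$.
\end{proof}

Our weight in Proposition \ref{dual} is built from the stationary density of $Y_i$ for an isolated population with only its leading terms. Write
\[
\cA_i^*:=\sum_{k:p_{ik}=p_i}a_{ik}\cA_{ik}^*,\qquad\psi_i:=\sum_{k:p_{ik}=p_i}a_{ik}\psi_{ik},
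\]
and let $\cA_i^*$ act on functions of one variable. The following lemma is proved in the Appendix.

\begin{lemma}\label{profile}
Suppose that {\rm(C1)} holds and $i\in\cP$. There is a smooth function $\varpi_i>0$ on $\R$, vanishing at $\pm\infty$ together with all its derivatives, such that
\[
p_i^{-1}\varpi_i'+\cA_i^*(\e^{-p_iy}\varpi_i)=0 .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{single}}

We first show that only one population becomes extinct at time $\tau$. It is enough to prove this for Lebesgue-almost every $z$. Indeed, Proposition \ref{ac} and the Markov property then give it on $\{\tau>1+\varepsilon\}$ for every $z$ and every $\varepsilon>0$.

Let $\bar H_i$ be the sum of the pressures along the lethal edges into $i$, and let $\bar A_i$ be its time integral. Fix $T>1$ and work on $\{\tau<T\}$. Here $O(1)$ denotes a process that is bounded on $[1,\tau)$. Since $Z$ is bounded from below, $R_i$ and $H_i-\bar H_i$ are $O(1)$. By \eqref{dec},
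\begin{equation}\label{ZA}
Z_i=\bar A_i+O(1).
\end{equation}
In particular, $i$ becomes extinct at $\tau$ if and only if $\bar A_i(\tau-)=\infty$.

For $\phi\equiv1$ we have $V=\sum_i\partial_iH_i-\sum_{i,k}r_{ik}\psi_{ik}(p_{ik})$. Hence
\[
\int_1^tV\,\dd s=\sum_iD_i(t)+O(1),\qquad\text{where}\quad D_i(t):=\int_1^t\partial_i\bar H_i\,\dd s\ge\rho_*\bar A_i(t).
\]
Suppose that a lethal edge enters $i$. The function $\ln\bar H_i$ has bounded first and second derivatives, and it is nonincreasing in $z_l$ for $l\ne i$. It\^o's formula therefore gives $\ln\bar H_i\le D_i+O(1)$. Consequently
\begin{equation}\label{Xi}
\e^{\int_1^tV\dd s}\prod_{l\ne i}(1+Z_l^2)^{-1}\ge\bar H_i\,\Xi(t),\qquad\text{where}\quad\Xi:=\e^{O(1)}\prod_{l\ne i}\frac{\e^{\rho_*\bar A_l}}{1+Z_l^2}.
\end{equation}

For $r\in\mathbb N$ let $f_r(z):=r^{-1}1_{\{|z_i|\le r\}}\prod_{l\ne i}(1+z_l^2)^{-1}$. The integral of $f_r$ does not depend on $r$. Integrate \eqref{dualineq} over $t\in[1,T]$ and apply Fatou's lemma. For almost every $z$ we obtain, almost surely on $\{\tau<T\}$,
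\begin{equation}\label{flux}
\liminf_{r\to\infty}\frac1r\int_1^\tau\Xi\,1_{\{|Z_i|\le r\}}\,\dd\bar A_i<\infty .
\end{equation}
Now suppose that $i$ and another population both become extinct at $\tau$. By \eqref{ZA}, $\Xi(t)\to\infty$ as $t\uparrow\tau$. Also $\bar A_i$ increases continuously to $\infty$, and $r^{-1}\int_t^\tau1_{\{|Z_i|\le r\}}\dd\bar A_i\to1$ for each $t<\tau$. This contradicts \eqref{flux}.

The same argument applies to the subsystem remaining after each extinction, which proves the first assertion. If $\tau_i<\infty$, then \eqref{ZA} shows that there is a lethal edge $j\to i$ with $j$ alive just before $\tau_i$. By the first assertion, $\tau_j>\tau_i$. Repeating this step leads to a member of $\cS$ after fewer than $n$ steps. \qed

\subsection{Proof of Theorem \ref{coex}}

\noindent\emph{Proof of (i).} Start at time $t_0$ from a point with $|z_i-\ell_i(t_0)|\le1$ for all $i$. By Lemma \ref{bounds} there is $u$, independent of $t_0$ and $z$, such that \eqref{env} holds for all $i$ with probability at least $1/2$. On this event \eqref{weak} gives $A(t)\le Ct_0^{-\gamma_0}$ as long as $A(t)\le1$. For large $t_0$ it follows that $A<1$ on $[t_0,\tau)$. Then $\tau=\infty$ by \eqref{env}. Lemma \ref{irr}, time homogeneity and the strong Markov property extend the conclusion to every initial point. \qed

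\medskip
\noindent\emph{Proof of (ii).} Let $E:=\{\tau=\infty\}$ if some edge is strong, and $E:=\{\tau=\infty,\ A(\infty)=\infty\}$ otherwise. We must show that $\PP(E)=0$; the decay rates then follow from Lemma \ref{bounds}. The event $E$ is invariant under time shifts. By Proposition \ref{ac} it is therefore enough to consider almost every initial point $z$.

Below, all assertions hold for almost every $z$, almost surely on $\{\tau=\infty\}$. The constants in $O(\cdot)$ may be random. By (C2) and \eqref{weak}, the pressure along every nonlethal edge is $O(t^{-1-\gamma_0})$. By Lemma \ref{bounds},
\begin{equation}\label{Ybd}
|Y_i(t)|\le A(t)+O(\ln t)\quad\text{as }t\to\infty,\qquad i\in[n].
\end{equation}

\medskip
\noindent\textbf{Step 1. The volume inequality.}
For rational $\delta>0$ and $i\in\cP$, put $\phi_i:=\varpi_i+\delta$ and
\[
K_\delta:=\{y\in\R:|\varpi_i'(y)|>\rho_*\delta/2\text{ for some }i\in\cP\}.
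\]
This set is bounded, and it is empty for large $\delta$. We claim that
\begin{equation}\label{vol}
\frac{\rho_*}2\Av[H]\le\sum_{i\in\cP}\Big(C_\delta\Av\big[H_i1_{\{Y_i\in K_\delta\}}\big]+\psi_i(p_i)\Av\Big[\frac{\delta\,\e^{-p_iZ_i}}{\phi_i(Y_i)}\Big]\Big).
\end{equation}

Condition on $\xi=(\xi_i)_{i\in[n]}$. The process $Z-\xi$ then solves a system of the same form, driven by the remaining noises. In it the terms with $p_{ik}=0$ are absent, and the other constants $a_{ik}$ and $\eta_{ij}$ are replaced by
\[
a_{ik}\e^{-p_{ik}\xi_i(t)}\qquad\text{and}\qquad\eta_{ij}\e^{\rho_{ij}\xi_i(t)-\kappa_{ij}\xi_j(t)} .
\]
Apply Proposition \ref{dual} to this system with
\[
\phi(t,z):=\prod_{i\in\cP}\phi_i(z_i-\ell_i(t)).
\]
For $i\in\cP$ and $y=z_i-\ell_i(t)$, Lemma \ref{profile} gives
\[
\partial_t\phi_i-\cA_i^*(\e^{-p_iz_i}\phi_i)=-\frac1t\Big[\frac{\phi_i'}{p_i}+\cA_i^*(\e^{-p_iy}\phi_i)\Big]=-\delta\,\psi_i(p_i)\e^{-p_iz_i}.
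\]
The lower order terms satisfy $|\cA_{ik}^*(r_{ik}\phi)|\le C_\delta r_{ik}\phi$. Hence, along the path,
\[
V\ge\sum_{j\to i}\rho_{ij}H_{ij}+\sum_{i\in\cP}\Big[H_i\frac{\varpi_i'(Y_i)}{\phi_i(Y_i)}-\psi_i(p_i)\frac{\delta\,\e^{-p_iZ_i}}{\phi_i(Y_i)}\Big]-C_\delta\sum_iR_i' .
\]
The nonlethal pressures and the $R_i'$ are integrable, and $\varpi_i'/\phi_i\ge-\rho_*/2$ outside $K_\delta$. Therefore
\begin{equation}\label{Vlow}
\int_1^tV\dd s\ge\frac{\rho_*}2A(t)-\sum_{i\in\cP}\int_1^t\Big[C_\delta H_i1_{\{Y_i\in K_\delta\}}+\psi_i(p_i)\frac{\delta\,\e^{-p_iZ_i}}{\phi_i(Y_i)}\Big]\dd s-O(1).
\end{equation}

For an upper bound, use \eqref{dualineq} at $t=\e^k$ with the function $f$ whose value along the path is $\prod_i(1+Y_i(t)^2)^{-1}$. The right side of \eqref{dualineq} is at most $\pi^n\sup\phi$. Averaging over $\xi$ and summing over $k\geq1$ gives
\[
\int\phi(1,z)\,\EE_{1,z}\Big[\sum_kk^{-2}\,\e^{\int_1^{\e^k}V\dd s}\prod_i\big(1+Y_i(\e^k)^2\big)^{-1};\ \tau=\infty\Big]\dd z<\infty .
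\]
So the terms of the series are bounded. By \eqref{Ybd}, $\int_1^tV\dd s\le o(A(t)+\ln t)$ along $t=\e^k$. Together with \eqref{Vlow} and the monotonicity of $A$, this proves \eqref{vol}.

\medskip
\noindent\textbf{Step 2. A rough bound, and the edges meeting $\cQ$.}
Take $\delta$ so large that $K_\delta=\emptyset$. Then \eqref{vol} and Lemma \ref{avg} give
\begin{equation}\label{rough}
\Av[H]<\infty .
\end{equation}
By \eqref{Ybd}, $Z_i=\xi_i+O(\ln t)$ for all $i$. Thus, for every edge $j\to i$,
\[
\ln H_{ij}=\zeta(t)+O(\ln t),\qquad\text{where}\quad\zeta:=\rho_{ij}\xi_i-\kappa_{ij}\xi_j .
\]

Consider a lethal edge with an endpoint in $\cQ$. If it is weak, then $\zeta$ has negative mean by \eqref{table}, so $H_{ij}$ decays exponentially. If it is strong, then $\zeta$ has nonnegative mean, and by (C1) its variance is finite and positive. By the law of the iterated logarithm, $\zeta(k)\ge\sqrt k$ for infinitely many integers $k$. The oscillation of $\zeta$ on $[k,k+1]$ is $o(\sqrt k)$. Hence $A(k+1)\ge\e^{\sqrt k/2}$ infinitely often, which contradicts \eqref{rough}. So in that case $\PP\{\tau=\infty\}=0$ and the proof is finished.

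We may therefore assume that all edges meeting $\cQ$ are weak. Let $\cE$ be the set of lethal edges with both endpoints in $\cP$, and let $H^0$ be the total pressure along all other edges. We have shown that
\begin{equation}\label{H0}
H^0=O(t^{-1-\gamma_0}).
\end{equation}

\medskip
\noindent\textbf{Step 3. A population at its natural size is almost never pushed.}
We claim that for $i\in\cP$ and $K>0$,
\begin{equation}\label{closed}
\Av\big[H_i1_{\{|Y_i|\le K\}}\big]=0 .
\end{equation}
By \eqref{H0} we may assume that $\cE\ne\emptyset$. Let $\Theta$ be $t$ times the total pressure along $\cE$, and let $\Theta_i$ be the part of $\Theta$ coming from edges into $i$. Fix $h\ge1$. We treat the times when $\Theta\ge\e^{2h}$ and the times when $\Theta<\e^{2h}$ separately.

\emph{Large $\Theta$.} Let $\Psi\ge0$ be smooth, nondecreasing and constant outside a compact set, with $\Psi'\ge1$ on $[-K,K]$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Regard
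\[
G:=\Psi(Y_i)\,\chi(h^{-1}\ln\Theta)
\]
as a function of $(t,z)$. It is bounded and depends only on the coordinates in $\cP$. Since $\ln\Theta$ has bounded first and second derivatives in $z$, so does $G$, uniformly in $h$. At points where $\Theta<\e^h$, the function $G\geq0$ vanishes locally, so $(\partial_t+L)G\ge0$ there. Altogether,
\[
(\partial_t+L)G\ge H_i1_{\{|Y_i|\le K,\ \Theta\ge\e^{2h}\}}-\frac Ch H-C\sum_{j\in\cP}(R_j+1/t)1_{\{\Theta\ge\e^h\}},
\]
with $C$ independent of $h$. By It\^o's formula and Lemma \ref{avg}, the time integral of the left side is $o(\ln t)$. Moreover $t^{-1}1_{\{\Theta\ge\e^h\}}\le\e^{-h}H$. By Lemma \ref{avg} and \eqref{rates}, for every $K'>0$,
\[
\Av\big[(R_j+1/t)1_{\{\Theta\ge\e^h\}}\big]\le C\e^{-K'/4}+C_{K'}\e^{-h}\Av[H].
\]
In view of \eqref{rough}, we conclude that
\begin{equation}\label{fast}
\lim_{h\to\infty}\Av\big[H_i1_{\{|Y_i|\le K,\ \Theta\ge\e^{2h}\}}\big]=0 .
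\end{equation}

\emph{Bounded $\Theta$.} Fix $h,K',\varepsilon>0$ and consider the closed set of pairs $(t,z)$ given by
\[
\mathcal D:=\{|Y_i|\le K,\quad Y_j\ge-K'\text{ for all }j\in\cP,\quad\Theta\le\e^{2h},\quad\Theta_i\ge\varepsilon\}.
\]
By \eqref{rates} and (C1), there is $b\ge1$ such that every $(t,z)\in\mathcal D$ satisfies the assumptions of Lemma \ref{kill} with $J=\cP$ and $u=t$.

Let $\Omega_m:=\{\tau=\infty,\ tH^0\le1\text{ for all }t\ge m\}$, and let $T_k$ be the first time $t\in[k,\tau)$ with $(t,Z(t))\in\mathcal D$. Take $k\ge m$ and apply Lemma \ref{kill} at time $T_k$. On $\Omega_m$, both times $\tau$ and $\sigma$ of that lemma are infinite. Hence
\[
\PP(\Omega_m\mid\mathcal F_{T_k})\le1-c\quad\text{on }\{T_k<\infty\},
\]
with $c>0$ independent of $k$. But $\PP(\Omega_m\mid\mathcal F_t)\to1$ on $\Omega_m$ as $t\to\infty$. So on $\Omega_m$ we have $T_k=\infty$ for large $k$. By \eqref{H0}, the events $\Omega_m$ increase to $\{\tau=\infty\}$ up to a null set. Thus $\mathcal D$ is not visited at large times. Using \eqref{H0} and Lemma \ref{avg}, we get
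\[
\Av\big[H_i1_{\{|Y_i|\le K,\ \Theta<\e^{2h}\}}\big]\le\varepsilon+\e^{2h}\sum_{j\in\cP}\Av\big[t^{-1}1_{\{Y_j<-K'\}}\big]\le\varepsilon+C\e^{2h}\e^{-K'/4}.
\]
Letting $\varepsilon\to0$ and $K'\to\infty$ shows that the left side is zero for every $h$. Together with \eqref{fast}, this proves \eqref{closed}.

\medskip
\noindent\textbf{Step 4. The average pressure vanishes.}
By \eqref{closed}, the first term on the right of \eqref{vol} is zero for every $\delta$. For the second term, split according to whether $Y_i\le-K$, $|Y_i|<K$ or $Y_i\ge K$. Lemma \ref{avg} gives
\[
\Av\Big[\frac{\delta\,\e^{-p_iZ_i}}{\phi_i(Y_i)}\Big]\le C\e^{-K/4}+\frac{\delta\,\e^{p_iK}}{\min_{[-K,K]}\varpi_i}+\e^{-p_iK}.
\]
Let $\delta\to0$ and then $K\to\infty$. We obtain $\Av[H]=0$, that is,
\begin{equation}\label{small}
A(t)=o(\ln t).
\end{equation}

\medskip
\noindent\textbf{Step 5. Conclusion.}
If every edge is weak, then \eqref{weak} and \eqref{small} give $H=O(t^{-1-\gamma_0/2})$. Hence $A(\infty)<\infty$, and $\PP(E)=0$.

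Otherwise some edge $j\to i$ in $\cE$ is strong. By \eqref{table},
\[
tH_{ij}\ge\eta_{ij}\e^{\rho_{ij}Y_i-\kappa_{ij}Y_j},\qquad t\ge1 .
\]
So \eqref{small} implies $\Av[t^{-1}1_{\{Y_i\ge-K',\ Y_j\le K\}}]=0$ for all $K,K'$. Letting $K'\to\infty$ and using Lemma \ref{avg}, we get $\Av[t^{-1}1_{\{Y_j\le K\}}]=0$. By \eqref{rates} and Lemma \ref{avg} again,
\[
\Av[R_j]\le C\e^{-K/4}+C\e^{-p_jK}\qquad\text{for all }K>0 .
\]
Thus $\Av[R_j]=0$, and so $N_j(t)=o(\ln t)$. Now \eqref{dec} and \eqref{small} give $Z_j(t)=o(\ln t)$. This contradicts the lower bound in \eqref{env}. Hence $\PP\{\tau=\infty\}=0$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{tri}}

\noindent\emph{Proof of Theorem \ref{main}.}
Suppose that $\PP\{\cS=I\}>0$. Then (b) holds by Theorem \ref{single}. On $\{\cS=I\}$, after the last extinction the populations in $I$ follow the subsystem indexed by $I$ and none of them becomes extinct. This subsystem satisfies Condition \ref{cond}. The strong Markov property and Theorem \ref{coex}(ii) therefore give (a).

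For the converse, we first note the following fact. If $l\to i$ is a lethal edge between living populations, then from any state $i$ is the next to become extinct with positive probability. To see this, apply Lemma \ref{kill} with $u=1$ and with $J$ the set of living populations. The nonlethal pressures are bounded on $O$, so for large $b$ the time $\sigma$ cannot precede $T_O$. Hence $\PP\{\tau<T_O\}>0$, and on this event only $Z_i$ explodes.

Now assume (a) and (b). List the populations outside $I$ in order of decreasing distance from $I$ in the graph of lethal edges. Each of them receives a lethal edge from a population that is in $I$ or comes later in the list. By the fact above, with positive probability they become extinct in this order while $I$ stays alive. By (a) and Theorem \ref{coex}(i), the members of $I$ then survive forever with positive probability. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{tri}.}
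Assertion (i) follows from Theorem \ref{single} and the fact just proved.

For (ii), note that a set $I$ satisfies (b) if and only if it meets every source component. If each member of some source component has a strong edge to $i$, then no set containing $i$ satisfies both (a) and (b). Hence $\tau_i<\infty$ almost surely.

Otherwise, choose from each source component not containing $i$ one vertex that has no strong edge to $i$. Let $I$ consist of these vertices and $i$. Then (b) holds. Strong edges are lethal by (C2), and no lethal edge enters a source component, so (a) holds too. Hence $\PP\{\tau_i=\infty\}>0$.

Finally, every survivor converges to $0$, by Theorem \ref{coex}(ii) applied after the last extinction. \qed

\subsection{Proof of Proposition \ref{rescue}}

Let $n=3$, and take $a_{i2}=1$, $p_{i2}=2$ and $a_{i3}=0$ for all $i$. Take the lethal edges $2\to1$, $3\to2$ and $1\to3$, all with $\theta=0.9$ and $\kappa=1.1$, and with $\eta_{12}=1$ and $\eta_{23}=\eta_{31}=0.3$. The only other drift terms are
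\[
-0.7X_2^{2-\varepsilon}X_1^{\varepsilon}\ \text{ for population }2,\qquad-0.7X_3^{2-\varepsilon}X_2^{\varepsilon}\ \text{ for population }3 .
\]
For $\varepsilon=0$ these are self-regulation terms, so (C2) holds and (C1) fails. For small $\varepsilon>0$ they are strong nonlethal edges, so (C1) holds and (C2) fails. In both cases $\kappa_{31}/p_1=0.55<1+0.1/p_3$.

Put $W_i:=Z_i-\ln t$. On bounded sets, $W$ has drift $t^{-1}F(W)+O(t^{-2})$ and diffusion matrix $O(t^{-2})$, where
\begin{align*}
F_1(w)&=-1+\e^{0.1w_1-1.1w_2},\\
F_2(w)&=-1+0.7\,\e^{-(1-\varepsilon)w_2-\varepsilon w_1}+0.3\,\e^{0.1w_2-1.1w_3},\\
F_3(w)&=-1+0.7\,\e^{-(1-\varepsilon)w_3-\varepsilon w_2}+0.3\,\e^{0.1w_3-1.1w_1}.
\end{align*}
We have $F(0)=0$. For $\varepsilon=0$ the Jacobian at $0$ has characteristic polynomial
\[
(\lambda-0.1)(\lambda+0.67)^2+1.1\cdot0.33^2=\lambda^3+1.24\lambda^2+0.3149\lambda+0.0749 .
\]
Since $1.24\cdot0.3149>0.0749$, all its roots have negative real part by the Routh--Hurwitz criterion. This remains true for small $\varepsilon>0$.

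Hence there are a positive definite quadratic form $Q$ and $r>0$ such that $\nabla Q\cdot F\le0$ on $\{Q\le r\}$. Then $Q(W(t))+C/t$ is a supermartingale until $W$ leaves this set. If $t_0\ge4C/r$ and $Q(W(t_0))\le r/4$, then with probability at least $1/2$ it never leaves, and so $\tau=\infty$. Lemma \ref{irr} extends this to every initial point. \qed

\section{Appendix}

\noindent\emph{Proof of Proposition \ref{ac}.}
We use the one-step approximation of Fournier and Printems \cite{FP}; see \cite{DF,FJR} for multidimensional and anisotropic versions.

Replace each $x_j$ in the coefficients of \eqref{sde} by $(x_j\vee m^{-1})\wedge m$. It suffices to show, for each $m$, that the law $\nu$ of the resulting $X(t)$ is absolutely continuous. The coefficients are now bounded and Lipschitz, and the nonzero noise coefficients are bounded away from $0$.

If $a_{i2}>0$, put $\beta_i:=2$ and $D_i:=B_i$. Otherwise put $\beta_i:=\alpha_i$ and $D_i:=S_i$. Let $\sigma_i$ be the coefficient of $\dd D_i$. For small $\varepsilon>0$ let $\nu_\varepsilon$ be the law of the vector
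\[
X_i^\varepsilon:=X_i(t-\varepsilon)+\sigma_i(X_i(t-\varepsilon))\big(D_i(t)-D_i(t-\varepsilon)\big),\qquad i\in[n].
\]
Splitting the jumps of $S_i$ at size $\varepsilon^{1/\alpha_i}$ shows that, for predictable $g$,
\[
\EE\Big|\int_{t-\varepsilon}^tg\,\dd S_i\Big|\le C\varepsilon^{1/\alpha_i}\sup_s\|g(s)\|_{L^2}.
\]
The same holds for $B_i$ with exponent $1/2$. Hence $\EE|X_i(s)-X_i(t-\varepsilon)|\le C\varepsilon^{1/2}$ for $s\in[t-\varepsilon,t]$. Since $\sigma_i$ is bounded and Lipschitz, it follows that $\|\sigma_i(X_i(s))-\sigma_i(X_i(t-\varepsilon))\|_{L^2}\le C\varepsilon^{1/4}$. As $1/2<1/\alpha_i<1$, there is $\delta>0$ such that
\[
\EE|X_i(t)-X_i^\varepsilon|\le C\varepsilon^{1/\beta_i+\delta}.
\]
Conditioning on $X(t-\varepsilon)$ shows that $\nu_\varepsilon$ has a density satisfying $\|\partial_i\nu_\varepsilon\|_{L^1}\le C\varepsilon^{-1/\beta_i}$.

Let $k_r$ be the centred Gaussian density with independent coordinates of standard deviations $r^{1/\beta_i}$. Then
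\[
\|\nu*k_r-\nu_\varepsilon\|_{L^1}\le\|(\nu-\nu_\varepsilon)*k_r\|_{L^1}+\|\nu_\varepsilon*k_r-\nu_\varepsilon\|_{L^1}\le C\sum_i\big[\varepsilon^{\delta}(\varepsilon/r)^{1/\beta_i}+(r/\varepsilon)^{1/\beta_i}\big].
\]
Use this for $r$ and $r/2$, with $\varepsilon=r^{1/(1+\delta)}$. Since $\beta_i>1$, we get $\|\nu*k_r-\nu*k_{r/2}\|_{L^1}\le Cr^{\delta'}$ for some $\delta'>0$. Thus $\nu*k_{2^{-j}}$ converges in $L^1$ as $j\to\infty$, and its limit is a density of $\nu$. \qed

\medskip
\noindent\emph{Proof of Lemma \ref{profile}.}
We drop the index $i$. The function $\psi$ is the Laplace exponent of a L\'evy process with no positive jumps and with mean $m>0$. Hence $\Phi(\lambda):=\psi(\lambda)/\lambda$ is a Bernstein function with $\Phi(0)=m$. By (C1) and Stirling's formula, $\Phi(\lambda)\to\infty$ as $\lambda\to\infty$, and
\begin{equation}\label{Phi}
|\Phi(s+\mathrm iv)|\ge c_s(1+|v|)^{\alpha-1},\qquad s\ge0,\ v\in\R .
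\end{equation}
We have $1/\Phi(\lambda)=\int_0^\infty\e^{-\lambda r}U(\dd r)$, where the finite measure $U$ is the potential measure of the killed subordinator with exponent $\Phi$. Since $\Phi$ is unbounded, $U$ charges every open subinterval of $(0,\infty)$.

We use the following result of Bertoin and Yor \cite{BY}; see also Berg \cite{Berg}, and Patie and Savov \cite{PS} for a detailed study of these laws. For every nonzero Bernstein function $g$, there is a probability measure on $[0,\infty)$ whose $k$th moment is $g(1)\cdots g(k)$. Take $g(\lambda)=p\Phi(p\lambda)$. The moments are at most $C^kk!$, so they determine the measure. Let $\varpi$ be the image of its restriction to $(0,\infty)$ under $r\mapsto p^{-1}\ln r$, and put $M(\lambda):=\int\e^{\lambda y}\varpi(\dd y)$. Then $M(kp)=g(1)\cdots g(k)$ for $k\ge1$.

Define a measure $\hat\varpi$ by
\[
\int f\,\dd\hat\varpi:=\frac1p\iint f(y-r)\,\e^{p(y-r)}\varpi(\dd y)\,U(\dd r).
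\]
For every $k\ge0$ we have $\int\e^{kpy}\hat\varpi(\dd y)=M((k+1)p)/g(k+1)=g(1)\cdots g(k)$. By determinacy, $\hat\varpi=\varpi$, and this is a probability measure. It follows that
\begin{equation}\label{fe}
M(\lambda)=p\,\Phi(\lambda)\,M(\lambda-p),\qquad\operatorname{Re}\lambda\ge0 .
\end{equation}

Iterating \eqref{fe} and using \eqref{Phi} shows that $M(\mathrm iv)$ and $M(\mathrm iv-p)$ decay faster than any power of $|v|$. Hence $\varpi$ has a smooth density, again denoted by $\varpi$. Both $\varpi$ and $\e^{-py}\varpi$ vanish at $\pm\infty$ with all their derivatives. The Fourier transform of $p^{-1}\varpi'+\cA^*(\e^{-py}\varpi)$ is
\[
-p^{-1}\mathrm iv\,M(\mathrm iv)+\psi(\mathrm iv)M(\mathrm iv-p),
\]
which is zero by \eqref{fe}.

It remains to prove positivity. The identity $\hat\varpi=\varpi$ reads $p\,\e^{-py}\varpi(y)=\int\varpi(y+r)U(\dd r)$. If $\varpi(y_0)=0$, then $\varpi$ vanishes on $[y_0,\infty)$. This gives $M(kp)\le\e^{kpy_0}$ for all $k$, which is impossible because $g(k)\to\infty$. \qed

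\end{document}
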